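\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\del}{\partial}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Vector-valued Heckman-Opdam polynomials]{Vector-Valued Heckman-Opdam Polynomials:\\a short proof by convexity}
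\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Pruijssen attached Jacobi polynomials to each parabolic subgroup of a Weyl group. He proved that they are orthogonal and that, in vector-valued form, they are characterized as the simultaneous eigenfunctions of a commutative algebra of differential operators. We give a short, self-contained proof for all root systems, parabolic subgroups and non-negative multiplicities. The eigenvalue equations are obtained directly from the definition, and the eigenvalues are separated by one convexity inequality. The symmetric and non-symmetric cases of Heckman and Opdam are not assumed, but are covered by the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Consider a root system $R$, not necessarily reduced, that spans a Euclidean space $\laa$. We identify $\laa$ with its dual and put $\lah=\laa\otimes\bbC$, so that $S(\lah)$ is the algebra of complex polynomial functions on $\laa$. Write $W$, $P$ and $Q^{\vee}$ for the Weyl group, the weight lattice and the coroot lattice. A choice of positive roots $R^{+}$ determines the simple roots $\Pi$, the simple reflections $S$ and the dominant weights $P^{+}$. A subset $I\subset S$ generates a subgroup $W_{I}$ with positive roots $R_{I}^{+}\subset R^{+}$. The sets
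$$P_{I}^{+}=\{\lambda\in P\mid(\lambda,\alpha)\ge0\text{ for all }\alpha\in R_{I}^{+}\},\qquad W^{I}=\{u\in W\mid uR_{I}^{+}\subset R^{+}\}$$
contain exactly one element of each $W_{I}$-orbit in $P$ and of each coset in $W/W_{I}$, respectively. The stabilizer of $\lambda$ in $W_{I}$ is written $W_{I,\lambda}$.

Fix $W$-invariant multiplicities $k_{\alpha}\ge0$, $\alpha\in R$. Viewed as a space of functions on the torus $A=i\laa/2\pi iQ^{\vee}$, the group algebra $\bbC[P]$ has the $W$-invariant inner product
$$(\phi,\psi)_{k}=\int_{A}\overline{\phi}\,\psi\,\delta_{k}\,dt,\qquad\delta_{k}=\prod_{\alpha\in R}|1-e^{\alpha}|^{k_{\alpha}}.$$
For $\lambda\in P$ let $\lambda_{+}$ be the dominant weight in $W\lambda$, and let $\overline{v}(\lambda)$ be the shortest element of $W$ that maps $\lambda_{+}$ to $\lambda$. In Heckman's partial ordering, $\mu<\lambda$ means that either $\lambda_{+}-\mu_{+}$ is a non-empty sum of positive roots, or $\mu_{+}=\lambda_{+}$ and $\overline{v}(\mu)<\overline{v}(\lambda)$ in the Bruhat ordering. Only finitely many weights lie below a given one. For $\lambda\in P_{I}^{+}$ put
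$$m_{I}(\lambda)=\sum_{\mu\in W_{I}\lambda}e^{\mu},\qquad L_{I}(\lambda)=\mathrm{span}\{m_{I}(\mu)\mid\mu\in P_{I}^{+},\ \mu<\lambda\}.$$
The \emph{Jacobi polynomial} $p_{I}(\lambda,k)$ of \cite[Def.~3.1]{vP} is the unique element of $m_{I}(\lambda)+L_{I}(\lambda)$ that is orthogonal to $L_{I}(\lambda)$. By triangularity these polynomials form a basis of $\bbC[P]^{W_{I}}$. For $I=S$ they are the Heckman-Opdam polynomials \cite{HS}, and for $I=\emptyset$ they are the non-symmetric polynomials $E(\lambda,k)$ of \cite{O1}.

Their vector-valued versions lie in $\calV_{I}=(\bbC[P]\otimes\bbC[W/W_{I}])^{W}$, the space of invariants for the diagonal action. We index the components of $\Phi\in\calV_{I}$ by $W^{I}$ and put $(\Phi,\Psi)_{I,k}=\sum_{u}(\Phi_{u},\Psi_{u})_{k}$. Since $W$ is transitive on $W/W_{I}$, the map
\begin{equation}\label{eq:Gamma}
\Gamma:\bbC[P]^{W_{I}}\to\calV_{I},\qquad\Gamma\phi=(u\phi)_{u\in W^{I}},
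\end{equation}
is bijective with inverse $\Phi\mapsto\Phi_{e}$. It multiplies inner products by $|W^{I}|$. We set $P_{I}(\lambda,k)=\Gamma p_{I}(\lambda,k)$.

Finally, let $\del_{\xi}e^{\lambda}=(\lambda,\xi)e^{\lambda}$ and $\rho(k)=\frac12\sum_{\alpha>0}k_{\alpha}\alpha$. Cherednik's operators \cite{C} are
$$D_{\xi}=\del_{\xi}+\sum_{\alpha>0}k_{\alpha}(\alpha,\xi)\frac{1}{1-e^{-\alpha}}(1-s_{\alpha})-(\rho(k),\xi),\qquad\xi\in\laa.$$
They commute (Lemma \ref{lemma:Cherednik}), so $q(D)$ is defined for $q\in S(\lah)$. Their spectrum is described by the points
$$\wt{\lambda}=\lambda+\frac12\sum_{\alpha>0}k_{\alpha}\,\epsilon\big((\lambda,\alpha)\big)\,\alpha,\qquad\lambda\in P,$$
where $\epsilon(x)=1$ for $x>0$ and $\epsilon(x)=-1$ for $x\le0$. Let $\calR$ be the unital algebra generated by the functions $(1-e^{-\alpha})^{-1}$, $\alpha\in R$. Let $\bbD_{I,\calR}$ be the algebra of $W^{I}\times W^{I}$ matrices of differential operators with coefficients in $\calR$. The following statement collects the main results of \cite[\S\S3--5]{vP}.

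\begin{theorem}[van Pruijssen]\label{thm:main}
Let $I\subset S$ and $k\ge0$, and let $\lambda$ range over $P_{I}^{+}$.
\begin{enumerate}[\upshape(a)]
\item The $p_{I}(\lambda,k)$ and the $P_{I}(\lambda,k)$ are orthogonal bases of $\bbC[P]^{W_{I}}$ and $\calV_{I}$, respectively.
\item The group $W_{I,\lambda}$ fixes $E(\lambda,k)$, and $p_{I}(\lambda,k)=\sum_{w\in W_{I}/W_{I,\lambda}}wE(\lambda,k)$.
\item For $q\in S(\lah)^{W_{I}}$ there is a unique $M_{q}\in\bbD_{I,\calR}$ with $M_{q}\circ\Gamma=\Gamma\circ q(D)$ on $\bbC[P]^{W_{I}}$. The map $q\mapsto M_{q}$ is an isomorphism of $S(\lah)^{W_{I}}$ onto a commutative algebra $\bbD(I,k)$ of $W$-invariant differential operators.
\item We have $M_{q}P_{I}(\lambda,k)=q(\wt{\lambda})P_{I}(\lambda,k)$, and the characters $q\mapsto q(\wt{\lambda})$ of $S(\lah)^{W_{I}}$ are pairwise distinct. Every simultaneous eigenfunction of $\bbD(I,k)$ in $\calV_{I}$ is a multiple of exactly one $P_{I}(\lambda,k)$.
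\end{enumerate}
\end{theorem}

The proof in \cite{vP} takes the theory of the $E(\lambda,k)$ as known and begins with (b). That step uses a parabolic factorization of $\overline{v}(\lambda)$, the lifting property of the Bruhat ordering and the monotonicity of the projection $W\to W^{I}$. The characters are then separated by a formula for $\wt{\lambda}$ in terms of longest elements, together with a tiling of $-P_{I}^{+}$ by cones based at Steinberg weights. Part (c) is obtained through an algebra of matrix-valued differential-reflection operators.

Partial symmetrizations were studied earlier in type $A$ by Baker and Forrester \cite{BF}. The Macdonald analogues for general root systems are due to Schl\"osser \cite{Sch}, who defines them by Hecke symmetrizers as in \cite[\S5.7]{M}, and to Feigin, Khoroshkin and Makedonskyi \cite{FKM}. Both papers rest on the double affine Hecke algebra and the non-symmetric Macdonald polynomials, with a transcendental deformation parameter.

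Our proof differs from that of \cite{vP} in three places. First, we symmetrize the monomial $e^{\lambda}$ instead of $E(\lambda,k)$. This shows that $q(D)$ is triangular on the $m_{I}(\lambda)$, so that Heckman's argument for $I=\emptyset$, as presented in \cite[\S2.3]{O2}, gives the eigenvalue equations for every $I$. Second, we prove that
\begin{equation}\label{eq:key}
|w\wt{\lambda}-\wt{\mu}|\ge|w\lambda-\mu|\qquad\text{for all }\lambda,\mu\in P,\ w\in W.
\end{equation}
This inequality does not involve $I$, and it separates the characters for all $I$ at once. Formula (b) becomes a corollary. Third, a matrix differential operator is determined by its restriction to $\calV_{I}$, so the identities required in (c) need no calculation.

None of the tools from \cite{vP} listed above enters the argument. We assume only basic facts on root systems and Weyl groups \cite{B,H}, and we include proofs of the classical properties of $D_{\xi}$ that we use. The example of spherical functions of type $A_{2}$ in \cite[\S6]{vP} is a separate computation, which we do not revisit.

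Section \ref{s:Laurent} contains what we need about the ordering. The three steps are carried out in Sections \ref{s:Jacobi}, \ref{s:ortho} and \ref{s:vv}. Section \ref{s:app} is not needed for the theorem. There we recover the matrix-valued orthogonal polynomials of \cite[\S7]{vP}.

\section{Invariant Laurent polynomials}\label{s:Laurent}

The Bruhat ordering appears only in the proof of the following standard lemma.

\begin{lemma}\label{lemma:order}
Let $\lambda\in P$ and $\alpha\in R^{+}$.
\begin{enumerate}[\upshape(i)]
\item If $(\lambda,\alpha)<0$, then $s_{\alpha}\lambda<\lambda$.
\item If $\mu\in\lambda+\bbZ\alpha$ lies strictly between $\lambda$ and $s_{\alpha}\lambda$, then $\mu<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v=\overline{v}(\lambda)$. Since $(\lambda_{+},v^{-1}\alpha)<0$, the root $v^{-1}\alpha$ is negative, and so $s_{\alpha}v<v$. The stabilizer $W_{\lambda_{+}}$ is a standard parabolic subgroup and $\overline{v}(s_{\alpha}\lambda)$ is the shortest element of $s_{\alpha}vW_{\lambda_{+}}$. Hence $\overline{v}(s_{\alpha}\lambda)\le s_{\alpha}v<v$.

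(ii) Write $\mu_{+}=w\mu$. The element $\lambda_{+}-\mu_{+}$ of the root lattice is a convex combination of $\lambda_{+}-w\lambda$ and $\lambda_{+}-ws_{\alpha}\lambda$. These are sums of positive roots, hence so is $\lambda_{+}-\mu_{+}$. It is non-zero because $|\mu|<|\lambda|$.
\end{proof}

For $\lambda\in P_{I}^{+}$ let $U_{\lambda}=|W_{I,\lambda}|^{-1}\sum_{w\in W_{I}}w$, so that $U_{\lambda}e^{\lambda}=m_{I}(\lambda)$. This operator takes lower terms to lower terms (compare \cite[Lemma 3.6]{vP}).

\begin{lemma}\label{lemma:average}
If $\lambda\in P_{I}^{+}$, then $U_{\lambda}L_{\emptyset}(\lambda)\subset L_{I}(\lambda)$.
\end{lemma}

\begin{proof}
Given $\mu<\lambda$, choose a minimal element $\nu$ of $\{\nu\in W_{I}\mu\mid\nu<\lambda\}$. Then $\nu\in P_{I}^{+}$ by Lemma \ref{lemma:order}(i), and $U_{\lambda}e^{\mu}$ is a multiple of $m_{I}(\nu)$.
\end{proof}

\section{Jacobi polynomials}\label{s:Jacobi}

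We begin with Heckman's argument, which applies to any $I$.

\begin{lemma}\label{lemma:GS}
Let $T$ be a symmetric operator on $\bbC[P]^{W_{I}}$ with $Tm_{I}(\lambda)\in t_{\lambda}m_{I}(\lambda)+L_{I}(\lambda)$ for all $\lambda\in P_{I}^{+}$, where $t_{\lambda}\in\bbC$. Then $Tp_{I}(\lambda,k)=t_{\lambda}p_{I}(\lambda,k)$.
\end{lemma}

\begin{proof}
The operator $T$ preserves $L_{I}(\lambda)$ and therefore also its orthogonal complement. The vector $(T-t_{\lambda})p_{I}(\lambda,k)$ lies in both spaces.
\end{proof}

The next lemma is due to Cherednik, Heckman and Opdam, see \cite[\S\S1--2]{O1} and \cite[\S\S2--3]{O2}. We include the usual proof for completeness.

\begin{lemma}\label{lemma:Cherednik}
The operators $D_{\xi}$, $\xi\in\laa$, have the following properties on $\bbC[P]$.
\begin{enumerate}[\upshape(i)]
\item $D_{\xi}e^{\lambda}\in(\wt{\lambda},\xi)e^{\lambda}+L_{\emptyset}(\lambda)$ for all $\lambda\in P$.
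\item They are symmetric and commute with each other.
\item If $q\in S(\lah)^{W_{I}}$, then $q(D)$ commutes with $W_{I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $n=(\lambda,\alpha^{\vee})$ we have
$$\frac{e^{\lambda}-e^{s_{\alpha}\lambda}}{1-e^{-\alpha}}=\begin{cases}\sum_{0\le j<n}e^{\lambda-j\alpha}&\text{if }n>0,\\[2pt]-\sum_{0<j\le-n}e^{\lambda+j\alpha}&\text{if }n\le0.\end{cases}$$
By Lemma \ref{lemma:order}, all exponents other than $\lambda$ are below $\lambda$. The term $e^{\lambda}$ occurs exactly when $n>0$, which gives the stated coefficient.

(ii) In terms of $c_{\alpha}=(1+e^{-\alpha})/(1-e^{-\alpha})$ we have
\begin{equation}\label{eq:DH}
D_{\xi}=\del_{\xi}+\frac12\sum_{\alpha>0}k_{\alpha}(\alpha,\xi)c_{\alpha}(1-s_{\alpha})-\frac12\sum_{\alpha>0}k_{\alpha}(\alpha,\xi)s_{\alpha}.
\end{equation}
The weight $\delta_{k}$ is continuous and each $k_{\alpha}c_{\alpha}\delta_{k}$ is integrable, so we may treat the terms separately and integrate by parts. On $A$ we have $\overline{c_{\alpha}}=c_{-\alpha}=-c_{\alpha}$. Hence $c_{\alpha}s_{\alpha}$ is symmetric when $k_{\alpha}>0$, as is $s_{\alpha}$. What remains is $\del_{\xi}+\frac12b$ with $b=\sum_{\alpha>0}k_{\alpha}(\alpha,\xi)c_{\alpha}$. Since $\del_{\xi}\delta_{k}=b\delta_{k}$,
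$$\big(\phi,(\del_{\xi}+\tfrac12b)\psi\big)_{k}-\big((\del_{\xi}+\tfrac12b)\phi,\psi\big)_{k}=\int_{A}\del_{\xi}(\overline{\phi}\psi\delta_{k})\,dt=0.$$
Thus $D_{\xi}$ is symmetric. By (i) and Lemma \ref{lemma:GS} with $I=\emptyset$, the $D_{\xi}$ are diagonal in a common basis, so they commute.

(iii) Let $s=s_{\beta}\in I$ with $\beta\in\Pi$. The terms of the first sum in \eqref{eq:DH} are even in $\alpha$, and $s$ permutes the positive roots that are not multiples of $\beta$. Therefore
$$sD_{\xi}s=D_{s\xi}-(k_{\beta}+2k_{2\beta})(\beta,\xi)s,$$
where $k_{2\beta}=0$ if $2\beta\notin R$. So $s$ commutes with $D_{\xi}$ for $\xi\perp\beta$. Moreover $sD_{\beta}+D_{\beta}s$ is a scalar, so $s$ commutes with $D_{\beta}^{2}$. Every $s$-invariant $q$ is a polynomial in $\beta^{2}$ and the $\xi\perp\beta$.
\end{proof}

\begin{proposition}\label{prop:eigen}
For $q\in S(\lah)^{W_{I}}$ and $\lambda\in P_{I}^{+}$ we have $q(D)p_{I}(\lambda,k)=q(\wt{\lambda})p_{I}(\lambda,k)$.
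\end{proposition}

\begin{proof}
By linearity we may take $q$ real on $\laa$. By Lemma \ref{lemma:Cherednik}, $q(D)$ is then symmetric, commutes with $W_{I}$, and satisfies $q(D)e^{\lambda}\in q(\wt{\lambda})e^{\lambda}+L_{\emptyset}(\lambda)$. Lemma \ref{lemma:average} gives
$$q(D)m_{I}(\lambda)=U_{\lambda}q(D)e^{\lambda}\in q(\wt{\lambda})m_{I}(\lambda)+L_{I}(\lambda),$$
and Lemma \ref{lemma:GS} applies.
\end{proof}

\section{Orthogonality}\label{s:ortho}

We must show that distinct $\lambda\in P_{I}^{+}$ give points $\wt{\lambda}$ in distinct $W_{I}$-orbits. These points need not be dominant for $R_{I}^{+}$, as $\wt{0}=-\rho(k)$ shows. Inequality \eqref{eq:key} makes it unnecessary to find out in which chamber they lie. Its proof is the monotonicity of subgradients from convex analysis \cite[\S24]{R}, applied to a $W$-invariant convex function that has $\wt{\lambda}-\lambda$ as a subgradient at $\lambda$.

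\begin{lemma}\label{lemma:key}
For $\lambda,\mu\in P$ and $w\in W$ we have $|w\wt{\lambda}-\wt{\mu}|\ge|w\lambda-\mu|$.
\end{lemma}

\begin{proof}
The function $N(x)=\frac12\sum_{\alpha>0}k_{\alpha}|(\alpha,x)|$ is $W$-invariant. Since $k\ge0$, the vector $r_{\lambda}=\wt{\lambda}-\lambda$ satisfies $(r_{\lambda},x)\le N(x)$ for all $x\in\laa$, with equality at $x=\lambda$. Hence
$$(wr_{\lambda},w\lambda-\mu)\ge N(\lambda)-N(\mu)\ge(r_{\mu},w\lambda-\mu).$$
It follows that $(w\wt{\lambda}-\wt{\mu},w\lambda-\mu)\ge|w\lambda-\mu|^{2}$. Now apply the Cauchy-Schwarz inequality.
\end{proof}

Consider the real $W_{I}$-invariant polynomial $q_{I,\lambda}(x)=\prod_{w\in W_{I}}|w\wt{\lambda}-x|^{2}$. By Lemma \ref{lemma:key},
\begin{equation}\label{eq:separate}
q_{I,\lambda}(\wt{\lambda})=0,\qquad q_{I,\lambda}(\wt{\mu})>0\quad\text{for all }\mu\in P\setminus W_{I}\lambda.
\end{equation}

\begin{proposition}\label{prop:ortho}
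The characters $q\mapsto q(\wt{\lambda})$ of $S(\lah)^{W_{I}}$, $\lambda\in P_{I}^{+}$, are pairwise distinct. The polynomial $p_{I}(\lambda,k)$ spans the kernel of $q_{I,\lambda}(D)$ in $\bbC[P]^{W_{I}}$ and is orthogonal to every other $p_{I}(\mu,k)$.
\end{proposition}

\begin{proof}
Since $W_{I}\lambda\cap P_{I}^{+}=\{\lambda\}$, the first claim follows from \eqref{eq:separate}. By Proposition \ref{prop:eigen}, the symmetric operator $q_{I,\lambda}(D)$ is diagonal in the basis $p_{I}(\mu,k)$. By \eqref{eq:separate}, its eigenvalue is zero precisely for $\mu=\lambda$. This gives the other two claims.
\end{proof}

\begin{corollary}\label{cor:symm}
If $\lambda\in P_{I}^{+}$, then $p_{I}(\lambda,k)=U_{\lambda}E(\lambda,k)$, and $W_{I,\lambda}$ fixes $E(\lambda,k)$.
\end{corollary}

\begin{proof}
The operator $q_{I,\lambda}(D)$ annihilates $E(\lambda,k)$, by Proposition \ref{prop:eigen} for the empty set. Hence it annihilates $U_{\lambda}E(\lambda,k)$. This polynomial lies in $m_{I}(\lambda)+L_{I}(\lambda)$ by Lemma \ref{lemma:average}, so it equals $p_{I}(\lambda,k)$.

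Since $\lambda\in P_{I}^{+}$, we have $W_{I,\lambda}=W_{J}$ with $J=\{s\in I\mid s\lambda=\lambda\}$. As $W_{J}\lambda=\{\lambda\}$, \eqref{eq:separate} shows that the kernel of $q_{J,\lambda}(D)$ in all of $\bbC[P]$ is the line $\bbC E(\lambda,k)$. This line contains the non-zero $W_{J}$-invariant polynomial $p_{J}(\lambda,k)$.
\end{proof}

\section{Vector-valued Jacobi polynomials}\label{s:vv}

The algebra $\calR$ is stable under $W$. It is also stable under differentiation, because $f=(1-e^{-\alpha})^{-1}$ satisfies $\del_{\xi}f=(\alpha,\xi)(f-f^{2})$. Thus $\bbD_{I,\calR}$ is closed under composition and under conjugation by the diagonal action of $W$.

\begin{lemma}\label{lemma:unique}
An operator $M\in\bbD_{I,\calR}$ that annihilates $\calV_{I}$ is zero.
\end{lemma}

\begin{proof}
Let $d$ bound the order of $M$. Let $t\in A$ be a point with trivial stabilizer in $W$ and with $e^{\alpha}(t)\ne1$ for all roots $\alpha$. Such points are dense. The Chinese remainder theorem gives $g\in\bbC[P]$ whose $d$-jet is $1$ at $t$ and $0$ at the other points of $Wt$. For any $F\in\bbC[P]\otimes\bbC[W/W_{I}]$, the element $\sum_{w\in W}w(gF)$ of $\calV_{I}$ has the same $d$-jet at $t$ as $F$. Hence $(MF)(t)=0$. Since the $d$-jet of $F$ at $t$ is arbitrary, all coefficients of $M$ vanish at $t$.
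\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Proposition \ref{prop:ortho} and \eqref{eq:Gamma}. Part (b) is Corollary \ref{cor:symm}.

For (c), let $q\in S(\lah)^{W_{I}}$ and $u\in W^{I}$. Moving group elements to the right, write $u\circ q(D)=\sum_{w\in W}B_{u,w}\circ w$, where the $B_{u,w}$ are differential operators with coefficients in $\calR$. Define
$$(M_{q})_{u,v}=\sum_{w\in vW_{I}}B_{u,w},\qquad u,v\in W^{I}.$$
For $\phi\in\bbC[P]^{W_{I}}$ we get $uq(D)\phi=\sum_{v}(M_{q})_{u,v}(v\phi)$, that is, $\Gamma q(D)\phi=M_{q}\Gamma\phi$.

By Lemma \ref{lemma:unique}, $M_{q}$ is unique and depends linearly on $q$. The operators $M_{q}M_{q'}-M_{qq'}$ and $wM_{q}w^{-1}-M_{q}$, $w\in W$, annihilate $\calV_{I}$, so they vanish by the same lemma. Since $D_{\xi}-\del_{\xi}$ contains no derivatives, $M_{q}$ equals $\diag(\del_{uq})_{u\in W^{I}}$ up to terms of order less than $\deg q$. Hence $q\mapsto M_{q}$ is injective.

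For (d), apply $\Gamma$ to Propositions \ref{prop:eigen} and \ref{prop:ortho}. The algebra $\bbD(I,k)$ is diagonal in the basis $P_{I}(\lambda,k)$, with the pairwise distinct characters $q\mapsto q(\wt{\lambda})$. Its simultaneous eigenspaces are therefore the lines $\bbC P_{I}(\lambda,k)$.
\end{proof}

\begin{remark}
The replacement of reflections by matrix entries is the construction of \cite[\S5]{vP}. The operator denoted there by $\beta(\gamma(D_{I,q}))$ satisfies the identity in (c), so it equals $M_{q}$ by Lemma \ref{lemma:unique}. Thus our $\bbD(I,k)$ is the algebra of loc.~cit.
\end{remark}

\begin{example}
Suppose that $W_{I}$ fixes $\xi\in\laa$. Writing $\Phi_{w}$ for the component of $\Phi$ at $wW_{I}$, we find
$$(M_{\xi}\Phi)_{u}=\del_{u\xi}\Phi_{u}+\sum_{\alpha>0}k_{\alpha}(\alpha,\xi)\frac{\Phi_{u}-\Phi_{us_{\alpha}}}{1-e^{-u\alpha}}-(\rho(k),\xi)\Phi_{u}.$$
In type $A_{2}$ with $|I|=1$ this gives the first-order $3\times3$ operator of \cite[Example 5.5]{vP}.
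\end{example}

\section{Application}\label{s:app}

As in \cite[\S7]{vP}, two classical theorems turn the Jacobi polynomials into polynomials in $n=\dim\laa$ variables. In this section $R$ is reduced, with fundamental weights $\varpi_{\alpha}$, $\alpha\in\Pi$. For $v\in W$ let $\lambda_{v}$ be the sum of those $\varpi_{\alpha}$ for which $v^{-1}\alpha<0$. First, $\bbC[P]^{W}$ is a polynomial algebra on $n$ generators $\chi=(\chi_{1},\ldots,\chi_{n})$ \cite[Ch.~VI, \S3.4]{B}. Second, $\bbC[P]^{W_{I}}$ is a free $\bbC[P]^{W}$-module with basis $\phi_{v}=m_{I}(v^{-1}\lambda_{v})$, $v\in W^{I}$ \cite[Thm.~2.2]{St}.

The labels are arranged into columns by \cite[Prop.~2.2]{vP}, which also has a short proof.

\begin{lemma}\label{lemma:labels}
The map $(v,\sigma)\mapsto v^{-1}(\lambda_{v}+\sigma)$ is a bijection $W^{I}\times P^{+}\to P_{I}^{+}$.
\end{lemma}

\begin{proof}
Choose $\eta\in\laa$ with $0<(\eta,\alpha^{\vee})<1$ for all $\alpha>0$, and let $\lambda\in P$. For $v\in W$ and $\alpha\in\Pi$, the floor of $(v(\lambda+\eta),\alpha^{\vee})$ is $(v\lambda-\lambda_{v},\alpha^{\vee})$. So $v\lambda-\lambda_{v}\in P^{+}$ if and only if $v(\lambda+\eta)$ is dominant. As $\lambda+\eta$ is regular, this holds for exactly one $v\in W$. For this $v$ and $\alpha>0$, the conditions $v\alpha>0$, $(\lambda+\eta,\alpha)>0$ and $(\lambda,\alpha)\ge0$ are equivalent. Hence $v\in W^{I}$ if and only if $\lambda\in P_{I}^{+}$.
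\end{proof}

Let $C:\bbC[P]^{W_{I}}\to\bbC[x_{1},\ldots,x_{n}]\otimes\bbC^{|W^{I}|}$ be the isomorphism $\sum_{v}f_{v}(\chi)\phi_{v}\mapsto(f_{v})_{v}$. Put $\calP_{I}(\lambda,k)=Cp_{I}(\lambda,k)$ and $\calD_{q}=Cq(D)C^{-1}$ for $q\in S(\lah)^{W_{I}}$. For $\sigma\in P^{+}$, let $\calM_{I}(\sigma,k)$ be the matrix with columns $\calP_{I}(\lambda,k)$, and $\Lambda_{q}(\sigma)$ the diagonal matrix with entries $q(\wt{\lambda})$, where $\lambda=v^{-1}(\lambda_{v}+\sigma)$ and $v$ runs through $W^{I}$.

The Laurent polynomials $\sum_{u\in W^{I}}u(\overline{\phi_{v}}\phi_{v'})$ are $W$-invariant, so they are the entries of $\calW_{I}(\chi)$ for a matrix polynomial $\calW_{I}$. Let $\nu_{k}$ be the image of the measure $\delta_{k}dt$ under $\chi$.

\begin{corollary}
The matrix polynomials $\calM_{I}(\sigma,k)$, $\sigma\in P^{+}$, are orthogonal for the pairing $\int Q_{1}^{*}\calW_{I}Q_{2}\,d\nu_{k}$, and their columns form an orthogonal basis of $\bbC[x_{1},\ldots,x_{n}]\otimes\bbC^{|W^{I}|}$. The $\calD_{q}$ are commuting differential operators with polynomial matrix coefficients. The matrix polynomials $Q$ with $\calD_{q}Q=Q\Lambda_{q}(\sigma)$ for all $q$ are exactly the right multiples of $\calM_{I}(\sigma,k)$ by constant diagonal matrices.
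\end{corollary}

\begin{proof}
The pairing of $C\phi$ and $C\psi$ equals $(\Gamma\phi,\Gamma\psi)_{I,k}$. By Theorem \ref{thm:main} and Lemma \ref{lemma:labels}, it remains only to show that $\calD_{q}$ is a differential operator with polynomial coefficients. We use Grothendieck's commutator criterion.

For $f\in\bbC[P]^{W}$ the commutator $[D_{\xi},f]$ is multiplication by $\del_{\xi}f$. By the Leibniz rule, all $(d+1)$-fold commutators of $\calD_{q}$ with the variables $x_{i}$ vanish, where $d=\deg q$. Subtract from $\calD_{q}$ the differential operator of order at most $d$, with polynomial coefficients, that agrees with it on polynomials of degree at most $d$. The $(d+1)$-fold commutators of the difference still vanish. They express its value on a monomial of degree greater than $d$ through its values on monomials of lower degree, so the difference is zero by induction.
\end{proof}

\end{document}
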